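\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\ddb}{\partial\overline{\partial}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\begin{center}
{\LARGE A short proof of Feng's theorem on the first two coefficients\\[4pt]
of the Bergman function expansions for Hartogs domains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 15pt

\noindent\textbf{Abstract}\quad
A K\"ahler potential $\phi$ on a domain $\Omega\subset\C^d$ determines the Hartogs domain $\{(z,w)\in\Omega\times\C^{d_0}:\|w\|^2<e^{-\phi(z)}\}$, on which one considers metrics $g_F$ with potential $\phi+F(\phi+\ln\|w\|^2)$. Feng classified the complete metrics of this type for which the coefficients $\mathbf a_1,\mathbf a_2$ of the Bergman function expansion are constant. We give a short proof that needs no formula for $\mathbf a_2$ in terms of $F$. First, one Taylor expansion compares the curvature tensor of $g_F$ with that of the ball, the error being linear in the deviation of the momentum profile. Next, we read off both directions of the classification from this identity. Last, we deduce the classification of invariant metrics on Cartan-Hartogs domains, without using the list of Cartan domains.

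\smallskip
\noindent\textbf{Key words:} K\"ahler metrics \textperiodcentered\ Bergman function expansion \textperiodcentered\ Momentum profile \textperiodcentered\ Cartan-Hartogs domains

\smallskip
\noindent\textbf{Mathematics Subject Classification (2020):} 32Q15 \textperiodcentered\ 53C55

\section{Introduction}

Consider a domain in $\C^n$ with a K\"ahler metric $g$ whose form is $\omega=\frac{\sqrt{-1}}{2\pi}\ddb\Phi$. Potentials are always smooth and real. If $K_\alpha$ is the reproducing kernel of the space of holomorphic functions that are square integrable against $e^{-\alpha\Phi}\omega^n/n!$, then $\varepsilon(\alpha;z)=e^{-\alpha\Phi(z)}K_\alpha(z,\overline z)$ is called the Bergman function of $g$. Under suitable hypotheses it has an expansion $\varepsilon(\alpha;z)\sim\sum_{j\ge0}a_j(z)\alpha^{n-j}$ as $\alpha\to+\infty$; see Catlin \cite{Cat}, Zelditch \cite{Zeld} and Engli\v{s} \cite{E2}. By Lu \cite{Lu} and Engli\v{s} \cite{E2}, $a_0=1$ and
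\begin{equation}\label{coef}
a_1=\frac12k_g,\qquad
a_2=\frac13\triangle_gk_g+\frac1{24}\left(|R_g|^2-4|\Ric_g|^2+3k_g^2\right),
\end{equation}
where $R_g$, $\Ric_g$, $k_g$ are the full, Ricci and scalar curvatures and $\triangle_g$ is the Laplacian. As in \cite{F18}, we take \eqref{coef} as the definition of $a_1$ and $a_2$.

For the standard metric of a Cartan-Hartogs domain, the constancy of $a_2$ was studied by Zedda \cite{Zed}, Feng-Tu \cite{FT} and Bi-Tu \cite{BT}. For radial metrics with constant $a_1$ and $a_2$, see Feng \cite{F17} and Loi-Salis-Zuddas \cite{LSZ}. Our purpose is to give simpler proofs of the two main theorems of Feng \cite{F18}. The first is the following.

\begin{Theorem}[Feng \cite{F18}]\label{T1}
Let $\phi$ be a potential of a complete K\"ahler metric $g_\phi$ on a domain $\Omega\subset\C^d$. Suppose that
$$\Phi_F(z,w)=\phi(z)+F(\phi(z)+\ln\|w\|^2),\qquad F(-\infty)=0,$$
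is a potential of a complete K\"ahler metric $g_F$ on
$$M=\left\{(z,w)\in\Omega\times\C^{d_0}:\|w\|^2<e^{-\phi(z)}\right\}.$$
Write $a_1,a_2$ for the coefficients \eqref{coef} of $g_\phi$, and $\mathbf a_1,\mathbf a_2$ for those of $g_F$. Then $\mathbf a_1$ and $\mathbf a_2$ are both constant exactly in the following cases.

$\mathrm{(i)}$ $d=1$, $A=\frac{d_0-a_1}{d_0+1}$ is a positive constant, $a_2=0$ and $F(t)=-\frac1A\ln(1-e^t)$.

$\mathrm{(ii)}$ $d>1$, $a_1=-\frac{d(d+1)}2$, $a_2=\frac{(d-1)d(d+1)(3d+2)}{24}$ and $F(t)=-\ln(1-e^t)$.
\end{Theorem}

Now let $\Omega\subset\C^d$ be a Cartan domain, that is, an irreducible bounded symmetric domain. We take it in its circular realization, with generic norm $N(z,\overline z)=1-\|z\|^2+O(\|z\|^4)$. With this normalization, the only Cartan domain in $\C^d$ biholomorphic to a ball is the unit ball $\B^d$, for which $N=1-\|z\|^2$. For $\phi=-\mu\ln N(z,\overline z)$ with $\mu>0$, the domain $M$ is the Cartan-Hartogs domain $\Omega(\mu,d_0)$. It has the automorphisms (see \cite{WYZR,F18})
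\begin{equation}\label{aut}
\Upsilon(z,w)=\left(\gamma(z),\frac{N(z_0,\overline{z_0})^{\mu/2}}{N(z,\overline{z_0})^{\mu}}\,wU\right),
\qquad \gamma\in\Aut(\Omega),\quad z_0=\gamma^{-1}(0),
\end{equation}
where $U$ is a unitary matrix of order $d_0$. Let $\mathcal G$ be the group they generate.

\begin{Theorem}[Feng \cite{F18}]\label{T2}
Let $g$ be a complete $\mathcal G$-invariant K\"ahler metric on $\Omega(\mu,d_0)$, with form $\omega_g=\frac{\sqrt{-1}}{2\pi}\ddb\Phi$. Its coefficients \eqref{coef} are both constant if and only if one of the following holds for some $\nu>0$.

$\mathrm{(i)}$ $d>1$, $\Omega=\B^d$, $\mu=1$ and $\omega_g=-\frac{\nu\sqrt{-1}}{2\pi}\ddb\ln(1-\|z\|^2-\|w\|^2)$.

$\mathrm{(ii)}$ $d=1$, $\Omega=\B^1$ and
$$\omega_g=-\frac{\nu\sqrt{-1}}{2\pi}\ddb\left\{\mu\ln(1-|z|^2)+\frac{(d_0+1)\mu}{d_0\mu+1}\ln\left(1-\frac{\|w\|^2}{(1-|z|^2)^\mu}\right)\right\}.$$
\end{Theorem}

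The proof of Theorem \ref{T1} in \cite{F18} starts with a long block-matrix computation of $|\Ric_{g_F}|^2$, $\triangle_{g_F}k_{g_F}$, $|R_{g_F}|^2$ and $\mathbf a_2$ for general $F$. Candidate solutions are then substituted into these formulas, case by case. The closest later work is Feng \cite[Section 2]{F19}, which shortens the case analysis but relies on the same formulas.

We use none of these four formulas. They are replaced by the tensor identity \eqref{key}, which is linear in the unknown function and comes from one Taylor expansion. It also explains the answer. In case (ii), the curvature tensors of $M$ and $\Omega$ are proportional once their scalar parts are removed. In case (i), what remains of the curvature tensor of $M$ is described by a single row of a matrix, and this forces $\mathbf a_2$ to be constant. For Theorem \ref{T2}, an averaging argument replaces the systems of differential equations in \cite[Section 4]{F18}, and the Einstein condition replaces the explicit Bergman functions of Cartan domains and the appeal to \cite{FT}.

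The following ingredients are taken from earlier work. The momentum profile and the scalar curvature formula \eqref{scal} belong to the construction of Calabi \cite{Calabi} and Hwang-Singer \cite{HS}. The idea of examining the pole of the profile at $x=-1$ is Feng's \cite{F18}, and the two leading coefficients in the proof of Theorem \ref{rigid} occur in \cite{F19}; here they are read from one constant matrix and used in a single step. The curvature components encoded in \eqref{key} agree with those computed in \cite{F18}; see \cite{Zed,LSZ} for related computations. Removing the scalar part of a curvature tensor, as in Lemma \ref{L2}, is classical.

Section 2 establishes the curvature identity. Section 3 determines $F$ and proves Theorem \ref{T1}. Section 4 describes the $\mathcal G$-invariant metrics and proves Theorem \ref{T2}.

\section{The curvature tensors of Hartogs domains}

We begin with two algebraic lemmas and then compute the curvature of $g_F$. Our convention for a metric with potential $\Phi$ is
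\begin{equation}\label{curv}
R_{i\bar jk\bar l}=-\Phi_{i\bar jk\bar l}+\sum_{a,b}g^{\bar ba}\,\Phi_{ik\bar b}\,\Phi_{a\bar j\bar l}.
\end{equation}
A tensor $T$ on $\C^n$ with the symmetries of \eqref{curv} is determined by its quartic form $T(\xi)=\sum T_{i\bar jk\bar l}\,\xi_i\overline{\xi_j}\xi_k\overline{\xi_l}$. Put
$$\Ric(T)_{i\bar j}=\sum_kT_{i\bar jk\bar k},\qquad \scal(T)=\operatorname{Tr}\Ric(T),\qquad q(T)=|T|^2-4|\Ric(T)|^2,$$
where $|\cdot|^2$ is the sum of the squared moduli of the components. We apply these to curvature tensors written in unitary frames. Tensors on $\C^d$ are extended by zero to $\C^d\times\C^{n-d}$, which changes neither $\scal$ nor $q$.

To a real symmetric $n\times n$ matrix $c$ we attach the tensor
$$S(c)_{i\bar jk\bar l}=c_{ik}(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj}),\qquad S(c)(\xi)=2\sum_{i,j}c_{ij}|\xi_i|^2|\xi_j|^2.$$
When all $c_{ij}=1$ we denote it by $G_n$, so $G_n(\xi)=2\|\xi\|^4$. The metric on $\B^n$ with potential $-\mu\ln(1-\|z\|^2)$ has curvature tensor $-G_n/\mu$.

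\begin{Lemma}\label{L1}
The matrix $\Ric(S(c))$ is diagonal with entries $r_i=c_{ii}+\sum_jc_{ij}$, and
\begin{equation}\label{Sc}
\scal(S(c))=\sum_ir_i=2\sum_{i\le j}c_{ij},\qquad \frac14\,q(S(c))=\sum_{i\le j}c_{ij}^2-\sum_ir_i^2.
\end{equation}
In particular, if $\scal(S(c))=0$ and $c_{ij}=0$ for all $i,j\ge2$, then $q(S(c))=0$.
\end{Lemma}

\begin{proof}
The formulas for $\Ric$ and $\scal$ follow by contraction. Apart from zeros, the components of $S(c)$ are $2c_{ii}$, once for each $i$, and $c_{ij}$, four times for each pair $i<j$. This gives \eqref{Sc}. In the special case we have $\sum_jc_{1j}=0$. Hence $r_i=c_{1i}$ for every $i$, and the two sums of squares cancel.
\end{proof}

\begin{Lemma}\label{L2}
Let $g$ be a K\"ahler metric in dimension $n$, let $A$ be a constant and put $E=R_g+AG_n$. If $\scal(E)\equiv0$, that is, $k_g\equiv-n(n+1)A$, then the second coefficient of $g$ is
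$$\frac1{24}\left\{q(E)+(n-1)n(n+1)(3n+2)A^2\right\}.$$
\end{Lemma}

\begin{proof}
We have $\langle E,G_n\rangle=2\scal(E)=0$ and $\langle\Ric(E),\Ric(G_n)\rangle=(n+1)\scal(E)=0$. Thus $q(R_g)=q(E)+A^2q(G_n)$, and $q(G_n)=-2n(n+1)(2n+1)$ by \eqref{Sc}. Now use \eqref{coef}, with $\triangle_gk_g=0$ and $3n(n+1)-2(2n+1)=(n-1)(3n+2)$.
\end{proof}

Return to $(M,g_F)$ and let $n=d+d_0$. For $w\ne0$ put
$$t=\phi(z)+\ln\|w\|^2,\qquad \rho=e^t,\qquad f(\rho)=F(t),\qquad x=F'(t)=\rho f'(\rho),\qquad y=1+x.$$
Restricting $\Phi_F$ to a real line through the origin of a fibre shows that $f(r^2)$ is a smooth function of $r\in(-1,1)$. A smooth even function of $r$ is a smooth function of $r^2$ \cite{Wh}, so $f$ is smooth on $[0,1)$, with $f(0)=0$. Positivity of $g_F$ at $w=0$ gives $f'(0)>0$, and positivity along the curves $s\mapsto(z,e^sw)$ gives $F''>0$. So on each fibre $x$ increases with $t$ and ranges over an interval $(0,x_*)$.

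The momentum profile is the function $\varphi(x)=F''(t)$. For $F=-\ln(1-e^t)$ it equals $xy$, and we measure the deviation from this case by
\begin{equation}\label{eta}
\eta(x):=\varphi(x)-xy=x^2\left(\frac{f''(\rho)}{f'(\rho)^2}-1\right).
\end{equation}
The last equality holds because $\varphi=x+\rho^2f''$. In particular, $\eta=O(x^2)$ as $x\to0$.

Set $y_j=y$ for $1\le j\le d$ and $y_j=x$ for $d<j<n$, and let $Q=\prod_{j<n}y_j=y^dx^{d_0-1}$. For a function $\chi(x)$ define the symmetric $n\times n$ matrix $c[\chi]$ by
$$c[\chi]_{ij}=\frac{\chi}{y_iy_j},\qquad c[\chi]_{in}=\left(\frac{\chi}{y_i}\right)',\qquad c[\chi]_{nn}=\frac{\chi''}2\qquad(i,j<n).$$

\begin{Theorem}\label{curvature}
Fix $z_0\in\Omega$ and a unitary frame for $g_\phi$ at $z_0$. At each point $(z_0,w)\in M$ with $w\neq0$ there is a unitary frame for $g_F$ in which
\begin{equation}\label{key}
R_{g_F}+G_n=\frac1y\left(R_{g_\phi}+G_d\right)-S(c[\eta]).
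\end{equation}
Consequently
\begin{equation}\label{scal}
k_{g_F}+n(n+1)=\frac{k_{g_\phi}+d(d+1)}y-\frac{(Q\eta)''}Q.
\end{equation}
\end{Theorem}

\begin{proof}
Take K\"ahler normal coordinates $z$ centred at $z_0$ and adapted to the given frame. Then
$$\phi=2\operatorname{Re}h+\phi_0,\qquad \phi_0=\|z\|^2-\tfrac14R_{g_\phi}(z)+O(\|z\|^5),$$
with $h$ holomorphic. Let $t_0$ be the value of $t$ at the given point. Unitary maps of $w$ are isometries, so we may assume that this point is the origin of the coordinates $\xi=(z,u,s)\in\C^d\times\C^{d_0-1}\times\C$ defined by $w=e^{t_0/2+s-h(z)}(1,u)$. With $\sigma=\|z\|^2+\|u\|^2$,
$$t-t_0=s+\bar s+\phi_0+\ln(1+\|u\|^2)=s+\bar s+\sigma-\tfrac14R_{g_\phi}(z)-\tfrac12\|u\|^4+O(\|\xi\|^5).$$
Since $\frac{d}{dt}=\varphi\frac{d}{dx}$, the first four derivatives of $F$ at $t_0$ are $x$, $\varphi$, $\varphi\varphi'$ and $\varphi(\varphi\varphi')'$. Hence the potential $\phi_0+F(t)$ of $g_F$ has the following Taylor terms of bidegree $(1,1)$, $(2,1)$ and $(2,2)$:
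\begin{align*}
\Phi^{1,1}&=y\|z\|^2+x\|u\|^2+\varphi|s|^2,\\
\Phi^{2,1}&=\varphi s\sigma+\tfrac12\varphi\varphi's|s|^2,\\
4\Phi^{2,2}&=-yR_{g_\phi}(z)-2x\|u\|^4+2\varphi\sigma^2+4\varphi\varphi'|s|^2\sigma+\varphi(\varphi\varphi')'|s|^4.
\end{align*}
The metric at the origin is $\operatorname{diag}(y_1,\dots,y_{n-1},\varphi)$. By \eqref{curv}, the quartic form of its curvature is $-4\Phi^{2,2}+4\sum_j|\partial\Phi^{2,1}/\partial\overline{\xi_j}|^2/g_{j\bar j}$, which equals
$$yR_{g_\phi}(z)+2x\|u\|^4-2\varphi\sigma^2-4\varphi|s|^2\sum_{j<n}\left(\varphi'-\frac{\varphi}{y_j}\right)|\xi_j|^2-\varphi^2\varphi''|s|^4.$$
Replacing $\xi_j$ by $\xi_j/\sqrt{g_{j\bar j}}$, we obtain in a unitary frame
\begin{equation}\label{pre}
R_{g_F}(\xi)=\frac1yR_{g_\phi}(z)+\frac2x\|u\|^4-S(c[\varphi])(\xi).
\end{equation}
The entries of $c[xy]$ are $1-\frac1y$ for $i,j\le d$, are $1+\frac1x$ for $d<i,j<n$, and are $1$ otherwise. Thus
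$$S(c[xy])(\xi)=G_n(\xi)-\frac1yG_d(z)+\frac2x\|u\|^4.$$
As $c[\varphi]=c[xy]+c[\eta]$, formula \eqref{pre} becomes \eqref{key}.

Finally let $L=Q'/Q=\sum_{j<n}y_j^{-1}$, so that $L'=-\sum_{j<n}y_j^{-2}$. By \eqref{Sc},
$$\scal(S(c[\eta]))=\eta''+2(L\eta)'+(L^2-L')\eta=\frac{(Q\eta)''}Q.$$
Applying $\scal$ to \eqref{key} therefore gives \eqref{scal}.
\end{proof}

\section{The metrics \texorpdfstring{$g_F$}{gF} whose first two coefficients are constant}

We first determine $F$, and then find the conditions on the base.

\begin{Theorem}\label{rigid}
In the setting of Theorem \ref{T1}, suppose that $\mathbf a_1$ and $\mathbf a_2$ are constant. Then
\begin{equation}\label{F}
F(t)=-\frac1A\ln(1-e^t)\quad\text{for a constant }A>0,\qquad\text{and }A=1\text{ if }d>1.
\end{equation}
\end{Theorem}

\begin{proof}
By \eqref{coef}, $k_{g_F}$ and $q(R_{g_F})$ are constant. We work on the fibre over one point $z_0$. By \eqref{scal}, $(Q\eta)''$ is a polynomial in $x$ of degree at most $n-1$. So $Q\eta$ is a polynomial of degree at most $n+1$, and it is divisible by $x^{d_0+1}$ because $\eta=O(x^2)$. Therefore
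$$\eta=\frac{x^2P(x)}{y^d},\qquad P\text{ a polynomial of degree at most }d.$$
Now \eqref{key} expresses $R_{g_F}$ as a tensor $R(x)$ on $\C^n$ whose components are rational in the real variable $x$. The rational functions $\scal(R(x))$ and $q(R(x))$ are constant on $(0,x_*)$, hence identically constant. So we may let $x\to-1$, that is, $y\to0$.

Suppose that $P\ne0$. Since $\deg P\le d$, we have $\eta=Cy^{-p}(1+O(y))$ with $C\ne0$ and $p\ge0$. By \eqref{key}, $y^{p+2}R(x)\to-CS(c)$, where
$$c_{ij}=1,\qquad c_{in}=c_{ni}=-(p+1),\qquad c_{nn}=\frac{p(p+1)}2\qquad(i,j\le d),$$
and all other entries vanish. Since $\scal(R(x))$ and $q(R(x))$ are constant, $\scal(S(c))=q(S(c))=0$. In Lemma \ref{L1} we have $r_i=d-p$ for $i\le d$, $r_n=-(p+1)(d-p)$, and $r_i=0$ otherwise. The first equation reads $(d-p)(d-p-1)=0$, so $(d-p)^2\le1$. The second then gives
\begin{align*}
0&=\frac{d(d+1)}2+d(p+1)^2+\frac{p^2(p+1)^2}4-(d-p)^2\left(d+(p+1)^2\right)\\
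&\ge\frac{d(d-1)}2+(d-1)(p+1)^2+\frac{p^2(p+1)^2}4.
\end{align*}
Hence $d=1$ and $p=0$, and $P$ is a constant multiple of $y$.

Whether or not $P=0$, we conclude that $\eta=(A-1)x^2$ for a constant $A$, with $A=1$ if $d>1$. By \eqref{eta} this means $(1/f')'=-A$, so $1/f'=\beta-A\rho$. Since $f'>0$ on $[0,1)$, we have $\beta>0$ and $\beta\ge A$. If $\beta>A$, then $f$ extends smoothly past $\rho=1$. A radius of the fibre then reaches $\partial M$ with finite length, contrary to completeness. So $A=\beta>0$, and $f(0)=0$ gives \eqref{F}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Theorem \ref{rigid}, each side of the asserted equivalence implies \eqref{F}. So we assume \eqref{F}, which gives $\eta=(A-1)x^2$, and put $E=R_{g_F}+AG_n$. By continuity it suffices to work where $w\ne0$. Since $y$ varies along each fibre, a function of the form $v(z)/y$ or $v(z)/y^2$ is constant only when $v\equiv0$.

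(i) Let $d=1$, so that $n=d_0+1$ and $Q\eta=(A-1)(x^n+x^{n+1})$. Then \eqref{scal} gives
$$\scal(E)=k_{g_F}+n(n+1)A=\frac{2(a_1-d_0+nA)}y.$$
Thus $\mathbf a_1$ is constant if and only if $A=\frac{d_0-a_1}{d_0+1}$ throughout $\Omega$. We check that in this case $a_2=0$ and $\mathbf a_2$ is constant.

The first claim follows from \eqref{coef}, since $k_{g_\phi}$ is constant and $|R_{g_\phi}|^2=|\Ric_{g_\phi}|^2=k_{g_\phi}^2$ in dimension one. For the second, note that $R_{g_\phi}+G_1$ has a single component, and that $c[\eta]_{ij}=A-1$ for all $i,j\ge2$. By \eqref{key}, $E=S(b)$ for a matrix $b$ with $b_{ij}=0$ for all $i,j\ge2$. As $\scal(E)=0$, Lemma \ref{L1} gives $q(E)=0$. So $\mathbf a_2$ is constant by Lemma \ref{L2}.

(ii) Let $d>1$, so that $A=1$ and $\eta=0$. With $E_\phi=R_{g_\phi}+G_d$, identity \eqref{key} says that $E=E_\phi/y$. Hence
$$\scal(E)=\frac{\scal(E_\phi)}y,\qquad q(E)=\frac{q(E_\phi)}{y^2}.$$
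By Lemma \ref{L2} applied to $g_F$, the coefficients $\mathbf a_1$ and $\mathbf a_2$ are both constant if and only if
\begin{equation}\label{base}
\scal(E_\phi)\equiv0\quad\text{and}\quad q(E_\phi)\equiv0.
\end{equation}
By Lemma \ref{L2} applied to $g_\phi$, this is equivalent to $a_1=-\frac{d(d+1)}2$ and $a_2=\frac{(d-1)d(d+1)(3d+2)}{24}$.
\end{proof}

\begin{Remark}
The metrics given by \eqref{F} are indeed complete when $g_\phi$ is. Since $t$ is plurisubharmonic, $F'>0$ and $F''\ge A(F')^2$, we have
$$\sqrt{-1}\,\ddb\Phi_F\ge\sqrt{-1}\,\ddb\phi+A\sqrt{-1}\,\partial F(t)\wedge\overline\partial F(t).$$
Along a path of finite length, $z$ therefore stays in a compact subset of $\Omega$ and $F(t)$ stays bounded. So the path stays in a compact subset of $M$.
\end{Remark}

\section{Proof of Theorem \ref{T2}}

Let $\Omega$ be a Cartan domain and $\phi=-\mu\ln N(z,\overline z)$. We use three textbook facts; see \cite[Chapter VIII]{Hel} and \cite[Chapter IX]{KN}.
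\begin{itemize}
\item[(a)] The metric $g_\phi$ is a multiple of the Bergman metric. It is $\Aut(\Omega)$-invariant, complete and Einstein.
\item[(b)] The group $\Aut(\Omega)$ acts transitively with irreducible isotropy. Hence every invariant K\"ahler metric on $\Omega$ is a constant multiple of $g_\phi$.
\item[(c)] A complete simply connected K\"ahler manifold of constant negative holomorphic sectional curvature is biholomorphic to a ball.
\end{itemize}

\begin{Lemma}\label{inv}
Every $\mathcal G$-invariant K\"ahler metric $g$ on $\Omega(\mu,d_0)$ with a global potential $\Phi$ equals $\nu g_F$ for some $\nu>0$ and some $F$ with $F(-\infty)=0$.
\end{Lemma}

\begin{proof}
The rotations $(z,w)\mapsto(z,e^{\sqrt{-1}\theta}w)$ belong to $\mathcal G$ and commute with every map $\Upsilon$ in \eqref{aut}. After averaging over $\theta$, we may assume that $\Phi$ is invariant under them. Then $\Phi\circ\Upsilon-\Phi$ is pluriharmonic and rotation invariant. By the mean value property on the disc $\{(z,\lambda w):|\lambda|\le1\}$, it takes the same value at $(z,w)$ and at $(z,0)$. This says that
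$$\Psi(z,w):=\Phi(z,w)-\Phi(z,0)$$
satisfies $\Psi\circ\Upsilon=\Psi$. A suitable map \eqref{aut} sends a given point $(z,w)$ to $(0,(\sqrt\rho,0,\dots,0))$, where $\rho=e^{\phi(z)}\|w\|^2$. So $\Psi$ is a function of $\rho$ alone, and it vanishes at $\rho=0$.

The restriction of $g$ to $\Omega\times\{0\}$ is $\Aut(\Omega)$-invariant. By (b), $\ddb\Phi(z,0)=\nu\ddb\phi$ for some $\nu>0$. Thus $\nu\phi+\Psi$ is a potential of $g$, and we take $F(\ln\rho)=\Psi/\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Write $g=\nu g_F$ by Lemma \ref{inv}. Scaling a metric by $\nu$ multiplies its $j$-th coefficient by $\nu^{-j}$, so we may apply Theorem \ref{T1} to $g_F$.

Let $d>1$ and suppose that both coefficients are constant. Then $F=-\ln(1-e^t)$ and \eqref{base} holds. By (a), $\Ric(E_\phi)$ is a multiple of the identity. Its trace is zero, so it vanishes, and $|E_\phi|^2=q(E_\phi)=0$. Thus $R_{g_\phi}=-G_d$, and $\Omega=\B^d$ by (c). On the ball $R_{g_\phi}=-G_d/\mu$, so $\mu=1$ and
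$$\Phi_F=-\ln(1-\|z\|^2)-\ln\left(1-\frac{\|w\|^2}{1-\|z\|^2}\right)=-\ln(1-\|z\|^2-\|w\|^2).$$
Conversely, the metric in (i) has constant holomorphic sectional curvature, so its coefficients are constant.

Let $d=1$. Then $\Omega=\B^1$, $a_1=-1/\mu$ and $a_2=0$. By Theorem \ref{T1}, both coefficients of $g$ are constant if and only if $F=-\frac1A\ln(1-e^t)$ with $A=\frac{d_0\mu+1}{(d_0+1)\mu}$. This is (ii).
\end{proof}

\end{document}
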